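\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\etr}{\exists\R}
\newcommand{\utr}{\forall\R}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Real Stability of Cubics and the Half-Plane Property\\ of Rank-Three Matroids are $\utr$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Real stable and hyperbolic polynomials are basic tools in optimization, combinatorics and probability. Bl\"aser, Dutta and Jindal \cite{BDJ} showed that recognizing them in degree four is complete for the universal theory of the reals, $\utr$. They asked whether the same holds in degree three, where only $\coNP$-hardness was known.

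We answer this question affirmatively, in a much stronger form. Both problems are $\utr$-complete for cubic forms that are multiaffine and have all coefficients in $\{0,1\}$. Our hard instances are basis generating polynomials of matroids, so deciding whether a matroid of rank three has the half-plane property is $\utr$-complete. The degree and the rank cannot be lowered unless $\mathsf{P}=\utr$.

Along the way, we prove $\utr$-completeness of nonnegativity for biquadratic forms with coefficients in $\{-2,0,1\}$, and of bounding the spectral norm of symmetric $3$-tensors with entries in $\{-1,0,2\}$. The construction also shows, unconditionally, that the half-plane property has infinitely many excluded minors of rank three.
\end{abstract}

\section{Introduction}

Many properties of a real polynomial say that some system of polynomial inequalities has no real solution. Such properties lie in $\utr$, the class of complements of problems in the existential theory of the reals $\etr$; see \cite{SCM} for a survey. This class contains $\coNP$ and is contained in $\mathsf{PSPACE}$ \cite{canny}, and recent preprints place it in the counting hierarchy \cite{openai,meiburg}. If a property is $\utr$-complete, then testing it is as hard as Hilbert's Nullstellensatz over $\R$.

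Bl\"aser, Dutta and Jindal \cite{BDJ} proved $\utr$-completeness for four properties of quartics: nonnegativity of biquadratic forms, convexity, hyperbolicity and real stability. For the first two, degree four is the first hard case. For the last two, it was not known where $\utr$-hardness begins. Moreover, the stable polynomials that occur in combinatorics are usually multiaffine and often have $0/1$ coefficients, and the known reductions do not produce such polynomials. In this paper we close both gaps.

\subsection{Hyperbolicity and Real Stability of Cubics}

A real polynomial is \emph{real stable} if it has no zero all of whose coordinates have positive imaginary part. A form $p$ is \emph{hyperbolic with respect to} $e\in\R^n$ if $p(e)>0$ and $s\mapsto p(x+se)$ has only real roots for every $x\in\R^n$.

\begin{problem}[Cubic Real Stability]\label{prob:stab}
Given a cubic form with rational coefficients, decide if it is real stable.
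\end{problem}

\begin{problem}[Cubic Hyperbolicity]\label{prob:hyp}
Given a cubic form $p$ and a vector $e$, both rational, decide if $p$ is hyperbolic with respect to $e$.
\end{problem}

For quadratic forms, both questions come down to signs of coefficients and eigenvalues, and are decidable in polynomial time. Raghavendra, Ryder and Srivastava \cite{RRS} gave a polynomial-time stability test for two variables. Saunderson \cite{saunderson} proved that Problem~\ref{prob:hyp} is $\coNP$-hard, and Chin \cite{chin} transferred this to Problem~\ref{prob:stab}. The $\utr$-hardness proofs of \cite{BDJ} need degree four, and that paper leaves the cubic case open.

\subsection{The Half-Plane Property of Matroids}

The \emph{basis generating polynomial} of a matroid is $\sum_B\prod_{i\in B}x_i$, where $B$ ranges over the bases. The matroid has the \emph{half-plane property} (HPP) if this polynomial is real stable. Equivalently, the uniform distribution on its bases is strongly Rayleigh in the sense of \cite{BBL}.

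\begin{problem}[Half-Plane Property in Rank Three]\label{prob:hpp}
Given the list of bases of a matroid of rank three, decide if the matroid has the HPP.
\end{problem}

Choe, Oxley, Sokal and Wagner \cite{COSW} introduced this property. They showed that it is closed under minors and holds for all matroids of rank at most two, and they asked for a practically feasible test \cite[Problem 13.18]{COSW}; see also \cite[Problem 15.8.10]{oxley}. Br\"and\'en \cite{branden} characterized the HPP by the nonnegativity of Rayleigh differences on all of $\R^n$, and Wagner and Wei \cite{WW} refined his criterion. With these tools, Kummer and Sert \cite{KS} classified the matroids on at most eight elements. We know of no earlier hardness result for the HPP in any rank. The weaker Rayleigh property, which asks for nonnegativity only on the positive orthant, holds for every matroid of rank three \cite{wagner}.

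\section{Our Results}

All polynomials below have constant degree, so it does not matter whether they are given densely or sparsely. Hardness always refers to deterministic polynomial-time many-one reductions. We write $\one$ for the all-ones vector. Our main result is the following.

\begin{theorem}\label{thm:main}
Deciding whether a matroid of rank three has the half-plane property is $\utr$-complete, even for sparse paving matroids.

Deciding real stability and deciding hyperbolicity of cubic forms are $\utr$-complete, even for multiaffine forms with coefficients in $\{0,1\}$ and, in the case of hyperbolicity, for the direction $e=\one$.
\end{theorem}

This settles the question of \cite{BDJ} and strengthens the results of \cite{saunderson,chin}. Multiplying by new variables gives the same statement in every fixed degree $d\ge3$, so the theorem contains the quartic hyperbolicity and stability theorems of \cite{BDJ}. It also shows that the test asked for in \cite{COSW} cannot run in polynomial time unless $\mathsf{P}=\utr$.

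The first step of the proof sharpens the theorem of \cite{BDJ} on biquadratic forms.

\begin{theorem}\label{thm:biq}
Deciding nonnegativity of a biquadratic form is $\utr$-complete, even if all coefficients lie in $\{-2,0,1\}$. More precisely, it is $\utr$-complete for the forms $\Psi_K$ of square complexes defined in Section~\ref{sec:squares}.
\end{theorem}

The second step passes through a tensor norm.

\begin{corollary}\label{cor:tensor}
Given a symmetric $3$-tensor $T$ with entries in $\{-1,0,2\}$, it is $\utr$-complete to decide whether $\max_{\norm{x}=1}|T(x,x,x)|\le2$.
\end{corollary}

Computing this norm is known to be $\mathsf{NP}$-hard \cite{HL}. Majumdar \cite{majumdar} proved $\etr$-hardness of deciding whether the norm of a rational tensor of order four is at least a given threshold.

Sokal \cite{sokal} considered it likely that there are infinitely many minor-minimal matroids without the HPP. Our construction shows that this happens already in rank three.

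\begin{theorem}\label{thm:minors}
The class of matroids with the half-plane property has infinitely many excluded minors of rank three.
\end{theorem}

\subsection{Proof Idea for Theorem~\ref{thm:biq}}

As in \cite{SS24,BDJ}, we encode a polynomial system by a sum of squares $R$ and then subtract a doubly exponentially small term. The new difficulty is that we may not use any weights. Our forms are read off from a bipartite graph with a list of $4$-cycles. Each edge contributes a square with coefficient $1$, and each listed cycle contributes a monomial with coefficient $-2$.

We simulate weights by gadgets. If a gadget is glued to an edge $xy$ and we minimize over its new variables, the form decreases by exactly $c\,x^2y^2$, where $c$ depends only on the gadget. The cube has $c=1$, and so deletes an unwanted term. The cube with one more edge has $0<c<1$. Adding one $4$-cycle to a gadget replaces $c$ by a positive number that is at most $c^2$. Repeating this step produces the tiny term directly, and takes the place of the chain lemmas of \cite{SS24,BDJ}.

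\subsection{Proof Idea for Theorem~\ref{thm:main}}

Saunderson's reduction \cite{saunderson} rests on the fact that $s^3-3s\norm{x}^2+2q(x)$ is hyperbolic in the direction of $s$ exactly when $|q(x)|\le\norm{x}^3$; see also \cite{netzer}. By Newton's identities, the basis generating polynomial of a sparse paving matroid of rank three is a restriction of such a cubic to a hyperplane. Here $q$ records the three-point lines of the matroid.

Given $\Psi_K$, we build a matroid with a special point $t$, and a line $\{t,u_j,v_j\}$ for each variable of $\Psi_K$. The basis generating polynomial is singular at the coordinate vector of $t$. We choose the remaining lines so that $\Psi_K$ appears in the fourth-order expansion at this singularity. A negative value of $\Psi_K$ then produces non-real roots.

The main work is the converse: we must show that there is no other obstruction to stability anywhere. We prove the pointwise inequality
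\[
\norm{x}^4-\norm{\tfrac13\nabla q(x)}^2\ \ge\ 6\,\Psi_K(\mu),\qquad \mu_j=\sqrt{(u_j^2+v_j^2)/2}.
\]
If $\Psi_K$ is nonnegative, Cauchy--Schwarz turns this into $|q(x)|\le\norm{x}^3$.

\section{Preliminaries}

\subsection{Hyperbolic Polynomials and Matroids}

\begin{theorem}[\cite{garding}]\label{thm:garding}
If $p$ is hyperbolic with respect to $e$, then it is hyperbolic with respect to every point of the connected component of $\{p\ne0\}$ that contains $e$.
\end{theorem}

Let $h\neq0$ be a form with nonnegative coefficients. Then $h$ is real stable if and only if it is hyperbolic with respect to $\one$. Indeed, a non-real root of $h(x+s\one)$, or its conjugate, contradicts stability. Conversely, $h$ is positive on the open positive orthant. So by Theorem~\ref{thm:garding}, hyperbolicity with respect to $\one$ extends to every positive vector $y$, and this gives $h(x+\mathrm{i}y)\ne0$ for all real $x$.

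A \emph{triple system} $H=(V,\mathcal L)$ consists of a set $V$ of at least five \emph{points} and a family $\mathcal L$ of $3$-subsets, the \emph{lines}, any two of which share at most one point. The $3$-subsets that are not lines are the bases of a sparse paving matroid of rank three. Write $x^T=\prod_{i\in T}x_i$, let $e_k$ be the $k$-th elementary symmetric polynomial, and put
\[
h_H=e_3(x)-\sum_{T\in\mathcal L}x^T,\qquad q_H=\sum_{i\in V}x_i^3-3\sum_{T\in\mathcal L}x^T .
\]
Thus $h_H$ is the basis generating polynomial. Newton's identities give
\begin{equation}\label{eq:newton}
6h_H(x)=e_1(x)^3-3e_1(x)\norm{x}^2+2q_H(x).
\end{equation}

\begin{lemma}\label{lem:norm}
If $|q_H(x)|\le\norm{x}^3$ for all $x\in\R^V$, then $h_H$ is real stable.
\end{lemma}

\begin{proof}
Let $p(s,x)=s^3-3s\norm{x}^2+2q_H(x)$. Its discriminant in $s$ is $108(\norm{x}^6-q_H(x)^2)\ge0$, so $p$ is hyperbolic with respect to $(1,0)$. On the convex cone $s>2\norm{x}$ we have $p\ge(s-2\norm{x})(s+\norm{x})^2>0$. This cone contains $(1,0)$, and it contains $(|V|,\one)$ because $|V|\ge5$. By Theorem~\ref{thm:garding}, $p$ is hyperbolic with respect to $(|V|,\one)$. Since $6h_H(x)=p(e_1(x),x)$, the form $h_H$ is hyperbolic with respect to $\one$.
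\end{proof}

\subsection{Square Complexes}\label{sec:squares}

A \emph{square complex} $K$ is a bipartite graph $(J,E)$, with sides $X$ and $Y$, together with a family $\mathcal C$ of $4$-cycles called \emph{squares}. The \emph{diagonals} of a square $\{x,x',y,y'\}$ are the pairs $\{x,x'\}\subseteq X$ and $\{y,y'\}\subseteq Y$. We require that no two squares have a common diagonal. Note that diagonals are not edges. Define
\[
\Psi_K(\mu)=\sum_{\{j,k\}\in E}\mu_j^2\mu_k^2-2\sum_{C\in\mathcal C}\prod_{j\in C}\mu_j .
\]
This form is quadratic in the $X$-variables and quadratic in the $Y$-variables. Replacing each coordinate by its absolute value does not increase $\Psi_K$. Hence $\Psi_K$ is nonnegative if and only if it is nonnegative on $\R^J_{\ge0}$.

\subsection{The Existential Theory of the Reals}

We use two known results.

\begin{theorem}[{\cite[Theorem 7]{AAM}}]\label{thm:inv}
The following problem, ETR-INV, is $\etr$-complete: given equations of the forms $\xi_a=1$, $\xi_a+\xi_b=\xi_c$ and $\xi_a\xi_b=1$, decide if they have a solution with all variables in $[1/2,2]$.
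\end{theorem}

\begin{theorem}[{\cite[Corollary 3.4]{SS17}}]\label{thm:gap}
Let two semi-algebraic subsets of $\R^n$ be defined by quantifier-free formulas of bit length at most $L$, where $L\ge5n$. If their distance is positive, then it is at least $2^{-2^{L+5}}$.
\end{theorem}

\section{\texorpdfstring{$\utr$}{Forall R}-completeness of Nonnegativity for Square Complexes}

In this section, we prove Theorem~\ref{thm:biq}. We use the same letter for a vertex and its variable, and all variables take nonnegative values.

A \emph{gadget} is a square complex $D$ with a distinguished \emph{root} edge $xy$. Its \emph{drain} is the number $c$ defined by
\[
1-c=\inf\{\Psi_D : x=y=1\}.
\]
All our gadgets have finite drain. To \emph{attach} $D$ to an edge of a complex $K$, identify that edge with the root, respecting the sides, and keep all other vertices of $D$ new. Every diagonal of $D$ contains a new vertex, so the result is again a square complex.

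\begin{lemma}\label{lem:attach}
Let $K'$ be obtained by attaching a gadget of drain $c$ to the edge $xy$ of $K$. For all values of the old variables, the infimum of $\Psi_{K'}$ over the new variables is $\Psi_K-c\,x^2y^2$.
\end{lemma}

\begin{proof}
We have $\Psi_{K'}=\Psi_K+\Psi_D-x^2y^2$. If $xy>0$, rescaling the two sides shows that the infimum of $\Psi_D$ is $(1-c)x^2y^2$. By continuity, $\Psi_D\ge(1-c)x^2y^2$ holds everywhere. If $xy=0$, equality holds when the new variables are zero.
\end{proof}

The \emph{cube} has vertices $x_1,\dots,x_4,y_1,\dots,y_4$, the twelve edges $x_iy_k$ with $i\ne k$, and the six squares $\{x_i,x_{i'},y_k,y_{k'}\}$ with $\{i,i',k,k'\}=\{1,2,3,4\}$. Each edge lies in two squares, so its form is
\begin{equation}\label{eq:cube}
\Gamma=\frac12\sum_{\text{squares}}\Big[(x_iy_k-x_{i'}y_{k'})^2+(x_iy_{k'}-x_{i'}y_k)^2\Big].
\end{equation}
Thus $\Gamma\ge0$ and $\Gamma(\one)=0$. With root $x_1y_2$, the cube is a gadget of drain $1$.

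\begin{lemma}\label{lem:rigid}
If $\Gamma\to0$, $x_1\to1$ and $y_2\to1$ along a sequence of nonnegative points, then all eight coordinates tend to $1$.
\end{lemma}

\begin{proof}
Give the edge $x_iy_k$ the value $x_iy_k$. The edges fall into three classes of four parallel edges, and by \eqref{eq:cube} the differences between values in one class tend to $0$. Each class is a perfect matching, so the product of its four values is the product of all eight coordinates. The values in the class of $x_1y_2$ tend to $1$, hence so does this product. It follows that the values in the other two classes tend to $1$ as well. Since $x_1\to1$ and the cube is connected, every coordinate tends to $1$.
\end{proof}

\begin{lemma}\label{lem:chain}
There are an absolute constant $c_0<1$ and gadgets $D_0,D_1,\dots$, with $D_m$ constructible in time polynomial in $m$, such that the drain $c_m$ of $D_m$ satisfies $0<c_m\le c_0^{2^m}$.
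\end{lemma}

\begin{proof}
Let $D_0$ be the cube with the extra edge $x_3y_3$ and with root $x_1y_2$, and let $c_0$ be its drain. Its form is $\Gamma+x_3^2y_3^2$. By Lemma~\ref{lem:rigid}, this cannot tend to $0$ while $x_1=y_2=1$, so $c_0<1$. Setting $x_3=3/4$ and all other coordinates to $1$ gives the value $3(1/4)^2+(3/4)^2=3/4$. Hence $c_0\ge1/4$.

To form $D_{m+1}$, take a single square $\{x,x',y,y'\}$ with root $xy$, and attach $D_m$ to the edge $x'y$. If $0\le c_m<1$, Lemma~\ref{lem:attach} gives
\[
-c_{m+1}=\inf_{x',y'\ge0}\big[(1-c_m)x'^2+y'^2+x'^2y'^2-2x'y'\big]
=\inf_{\pi\ge0}\big[\pi^2-2(1-\sqrt{1-c_m})\,\pi\big],
\]
where we first minimized for a fixed product $\pi=x'y'$. Therefore
\begin{equation}\label{eq:rec}
c_{m+1}=\big(1-\sqrt{1-c_m}\big)^2 .
\end{equation}
For $0<c_m<1$, this lies in $(0,c_m^2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biq}]
Membership in $\utr$ is clear. Given an instance of ETR-INV, we construct a square complex $K$ such that $\Psi_K$ is nonnegative if and only if the instance has no solution.

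\medskip\noindent\textbf{Normalizing the system:}
Replace each equation $\xi_a=1$ by $\xi_a\xi_a=1$. Add three variables $\kappa_1,\kappa_2,\kappa_{1/2}$ with the equations
\begin{equation}\label{eq:const}
\kappa_1\kappa_1=1,\qquad \kappa_1+\kappa_1=\kappa_2,\qquad \kappa_{1/2}+\kappa_{1/2}=\kappa_1 .
\end{equation}
For each original variable $\xi$, add two variables $\xi',\xi''$ with the equations
\begin{equation}\label{eq:range}
\xi+\xi'=\kappa_2,\qquad \kappa_{1/2}+\xi''=\xi .
\end{equation}
The new system $S$ has a nonnegative solution if and only if the original instance has a solution in $[1/2,2]$. From now on, $\xi_a$ denotes any variable of $S$.

\medskip\noindent\textbf{A sum of squares:}
Take a chain of cubes $Q_1,\dots,Q_\ell$, in which the vertices $x_1,y_2$ of $Q_{i+1}$ are identified with the vertices $x_3,y_3$ of $Q_i$. Write $x^*,y^*$ for the vertices $x_1,y_2$ of $Q_1$. The vertices $x_4,y_4$ of each cube form a \emph{unit pair}. Next, introduce a new pair of vertices $(x,y)\in X\times Y$ for each variable of $S$, its \emph{home pair}. Introduce a further new pair for each occurrence of a variable in an equation.

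Let $R$ be the sum of the forms $\Gamma$ of the $\ell$ cubes and of the terms listed below. Each term of type (W) or (I) uses its own unit pair $(\hat x,\hat y)$, and $\ell$ is the number of such terms.
\begin{itemize}
\item[(W)] A \emph{wire} between $x\in X$ and $y\in Y$ is the term $(x\hat y-\hat xy)^2$. We put a wire between the two vertices of each home pair. If $(x,y)$ is an occurrence pair of a variable with home pair $(\bar x,\bar y)$, we put wires between $x$ and $\bar y$, and between $\bar x$ and $y$.
\item[(I)] An equation $\xi_a\xi_b=1$ with occurrence pairs $(x,y),(x',y')$ contributes $(xy'-\hat x\hat y)^2$.
\item[(A)] An equation $\xi_a+\xi_b=\xi_c$ with occurrence pairs $(x,y),(x',y'),(x'',y'')$ contributes
\[
(xy+x'y'-x''y'')^2+(xy'-x'y)^2 .
\]
\end{itemize}
In (A), the two multiples of $xx'yy'$ cancel. What remains is the sum of the squares of $xy,x'y',x''y'',xy',x'y$, minus $2xx''yy''+2x'x''y'y''$. So every summand of $R$ expands into monomials $x^2y^2$ with coefficient $1$ and monomials $xx'yy'$ with coefficient $-2$.

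No monomial $x^2y^2$ and no diagonal is used twice. Indeed, consecutive cubes share one vertex on each side, and these form an edge only in the later cube. A unit pair is not an edge of any cube. Every other pair used in (W), (I) or (A) either joins a vertex outside the cubes to the term's own unit pair, or consists of occurrence vertices of the term's own equation.

Let $K_0$ be the complete bipartite graph on all these vertices, with the squares that appear in $R$. It is a square complex, and
\[
\Psi_{K_0}=R+\sum_{xy\in E'}x^2y^2,
\]
where $E'$ is the set of edges $xy$ for which $x^2y^2$ does not appear in $R$. Put
\[
\delta=\inf\{R: x^*=y^*=1\}.
\]
The following claim is proved at the end of this section.

\begin{claim}\label{cl:delta}
If $S$ has a nonnegative solution, then $R$ vanishes at a point with $x^*=y^*=1$. Otherwise, $\delta>0$.
\end{claim}

\noindent\textbf{The complex $K$:}
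The number $\delta$ is the distance between the graph of $R$ over $\{\mu\ge0: x^*=y^*=1\}$ and the hyperplane on which the last coordinate is zero. By Theorem~\ref{thm:gap}, we can compute a polynomially bounded integer $L$ such that $\delta>0$ implies $\delta\ge2^{-2^{L+5}}$. Fix a constant $m_0$ with $c_0^{2^{m_0}}\le1/2$, and put $m=m_0+L+5$. Then $0<c_m\le2^{-2^{L+5}}$.

Obtain $K$ from $K_0$ by attaching a cube to every edge of $E'$ and attaching $D_m$ to $x^*y^*$. This takes polynomial time. By Lemma~\ref{lem:attach}, the infimum of $\Psi_K$ over the variables outside $K_0$ is
\[
R-c_m(x^*y^*)^2 .
\]
If $S$ has a nonnegative solution, this takes the value $-c_m<0$. If not, rescaling the two sides gives $R\ge\delta(x^*y^*)^2\ge c_m(x^*y^*)^2$, so $\Psi_K$ is nonnegative.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:delta}]
Given a nonnegative solution, set all cube vertices to $1$. Set all home and occurrence vertices of $\xi_a$ to $\sqrt{\xi_a}$. Then every summand of $R$ vanishes.

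Conversely, suppose that $R\to0$ along a sequence with $x^*=y^*=1$. Then every summand tends to $0$. Applying Lemma~\ref{lem:rigid} to $Q_1,\dots,Q_\ell$ in turn shows that all cube vertices tend to $1$. Pass to a subsequence on which every coordinate converges in $[0,\infty]$. The wires force all home and occurrence vertices of $\xi_a$ to have a common limit $\lambda_a$. Assign to $\xi_a$ the value $\lambda_a^2\in[0,\infty]$.

By (A), all additive equations hold in $[0,\infty]$. The term (I) for $\kappa_1\kappa_1=1$ gives $\kappa_1=1$. Now \eqref{eq:const} and \eqref{eq:range} show that all values are finite. The terms (I) then give the remaining equations, so we have a nonnegative solution of $S$.
\end{proof}

\section{Reduction from Square Complexes to the Half-Plane Property}

Let $K$ be a square complex with vertex set $J=\{1,\dots,n\}$, where $n\ge2$. A \emph{non-edge} is any $2$-subset of $J$ that is not in $E$. Partition the non-edges into \emph{blocks}: the two diagonals of each square form a block, and every other non-edge forms a block by itself.

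We define a triple system $H(K)$. Its points are a point $t$, two points $u_j,v_j$ for each $j\in J$, and two points $z_b,w_b$ for each block $b$. Let $Z$ be the set of all points $z_b,w_b$. For a block $b=\{e\}$, put $(z_e,w_e)=(z_b,w_b)$. For a block $b=\{e,e'\}$, in a fixed order, put
\[
(z_e,w_e)=(z_b,w_b),\qquad (z_{e'},w_{e'})=(w_b,z_b).
\]
The lines are
\[
\{t,u_j,v_j\}\quad (j\in J),\qquad\quad
\{z_e,u_j,u_k\}\ \text{ and }\ \{w_e,v_j,v_k\}\quad (e=\{j,k\}\text{ a non-edge}).
\]
The maps $e\mapsto z_e$ and $e\mapsto w_e$ are injective, so two lines share at most one point. There are $O(n^2)$ points. Write $h=h_{H(K)}$ and $q=q_{H(K)}$, and let $x\in\R^V$ be the vector with coordinates $t,u_j,v_j,z_b,w_b$.

\begin{theorem}\label{thm:equiv}
If $K$ has an isolated vertex, then the following are equivalent:
\begin{enumerate}[label=(\alph*),nosep]
\item $\Psi_K$ is nonnegative;
\item $|q(x)|\le\norm{x}^3$ for all $x\in\R^V$;
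\item $h$ is real stable;
\item $h$ is hyperbolic with respect to $\one$.
\end{enumerate}
\end{theorem}

We have already seen that (b)$\Rightarrow$(c)$\Rightarrow$(d). Lemmas~\ref{lem:local} and~\ref{lem:global} give the other two implications.

\begin{lemma}\label{lem:local}
If $K$ has an isolated vertex and $\Psi_K$ takes a negative value, then $h$ is not hyperbolic with respect to $\one$.
\end{lemma}

\begin{proof}
Choose $a\in\R_{\ge0}^J$ with $\Psi_K(a)<0$. For a block $b$, put $\beta_b=\sum_{\{j,k\}\in b}a_ja_k$. Let $*$ be the isolated vertex. The value $\Psi_K(a)$ does not depend on $a_*$, whereas $\sum_b\beta_b$ is affine in $a_*$ with slope $\sum_{j\ne*}a_j>0$. So we may change $a_*$, possibly to a negative number, and assume that
\begin{equation}\label{eq:balance}
\sum_b\beta_b=0 .
\end{equation}

Write $x=(t,x')$ and $h=t\,f(x')+g(x')$. Then $g$ is the basis generating polynomial of the system with $t$ removed, and
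\[
2f(x')=e_1(x')^2-\nu(x'),\qquad\text{where}\quad \nu(x')=\sum_j(u_j+v_j)^2+\sum_{z\in Z}z^2 .
\]
We also write $\nu(\cdot,\cdot)$ for the symmetric bilinear form of $\nu$. Define two vectors indexed by $V\setminus\{t\}$:
\[
\alpha:\ u_j=a_j,\ v_j=-a_j,\ z_b=w_b=0;\qquad\quad
\gamma:\ u_j=v_j=a_j^2/2,\ z_b=w_b=-\beta_b .
\]
For any $\xi$, we have $f(\epsilon\alpha+\epsilon^2\xi)=\epsilon^4f(\xi)$. Apply \eqref{eq:newton} to $g$. Since $e_1(\alpha)=0$, $\norm{\alpha}^2=2\norm{a}^2$, and every line avoiding $t$ contains exactly one point of $Z$, we get
\[
g(\alpha)=0,\qquad \nabla g(\alpha)\cdot\xi=-\norm{a}^2e_1(\xi)+\nu(\gamma,\xi).
\]
Completing squares gives
\begin{equation}\label{eq:limit}
2\big(f(\xi)+\nabla g(\alpha)\cdot\xi\big)=\big(e_1(\xi)-\norm{a}^2\big)^2-\nu(\xi-\gamma)-\big(\norm{a}^4-\nu(\gamma)\big).
\end{equation}
By \eqref{eq:balance}, $e_1(\gamma)=\norm{a}^2$. By the definition of the blocks,
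\[
\norm{a}^4-\nu(\gamma)=2\sum_{j<k}a_j^2a_k^2-2\sum_b\beta_b^2=2\Psi_K(a).
\]
Put $x_\epsilon=(1,\epsilon\alpha+\epsilon^2\gamma)$, and use \eqref{eq:limit} with $\xi=\gamma+s\one$. As polynomials in $s$,
\[
\epsilon^{-4}\,h(x_\epsilon+\epsilon^2s\one)\ \longrightarrow\ f(\one)\,s^2-\Psi_K(a)\qquad(\epsilon\to0).
\]
Here $f(\one)>0$ is the number of bases containing $t$, so the limit has two non-real roots. By Hurwitz's theorem, $s\mapsto h(x_\epsilon+\epsilon^2s\one)$ has a non-real root for small $\epsilon>0$.
\end{proof}

\begin{lemma}\label{lem:global}
Let $F(x)=\norm{x}^4-\norm{\frac13\nabla q(x)}^2$ and $\mu_j=\sqrt{(u_j^2+v_j^2)/2}$. Then $F(x)\ge6\Psi_K(\mu)$ for all $x\in\R^V$. In particular, if $\Psi_K$ is nonnegative, then $|q(x)|\le\norm{x}^3$ for all $x$.
\end{lemma}

\begin{proof}
The last sentence follows from Euler's identity $q(x)=\langle x,\frac13\nabla q(x)\rangle$ and Cauchy--Schwarz. We prove the inequality in three steps.

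\medskip\noindent\textbf{Expanding $F$:}
The $i$-th coordinate of $\frac13\nabla q$ is $x_i^2-\sum_{T\ni i}x^{T\setminus\{i\}}$. Call a pair of points \emph{free} if no line contains it. Every other pair lies on exactly one line, so expanding gives
\begin{equation}\label{eq:F}
F=\sum_{T\in\mathcal L}e_2(x_T)^2+2\sum_{\{i,i'\}\text{ free}}x_i^2x_{i'}^2-2\sum_{\{T,T'\}:\,|T\cap T'|=1}x^{T\triangle T'} .
\end{equation}
Here $x_T$ is the triple of coordinates on $T$, and $\triangle$ denotes symmetric difference. Let $L_j=t(u_j+v_j)+u_jv_j$, which is the value of $e_2$ on the line $\{t,u_j,v_j\}$. For any pair $e=\{j,k\}$ with $j<k$, put
\[
P_e=u_ju_k,\quad R_e=v_jv_k,\quad A_e=u_jv_k,\quad B_e=v_ju_k,\quad \Sigma_e=A_e+B_e .
\]
The monomials in the last sum of \eqref{eq:F} are of four kinds.
\begin{enumerate}[label=(\roman*),nosep]
\item Two lines through $t$ give $A_eB_e$, once for every pair $e$.
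\item A line through $t$ and a line of the non-edge $e$ give, in total, $t(z_e+w_e)\Sigma_e$.
\item Lines of two non-edges $\{j,k\},\{j,l\}$ meeting at $u_j$ give $z_{jk}u_kz_{jl}u_l$. Those meeting at $v_j$ give $w_{jk}v_kw_{jl}v_l$.
\item Lines meeting in $Z$ give $P_eR_{e'}+R_eP_{e'}$ for each block $\{e,e'\}$.
\end{enumerate}
The following pairs are free:
\begin{enumerate}[label=(\arabic*),nosep]
\item $\{u_j,v_k\}$ for $j\ne k$, and $\{u_j,u_k\},\{v_j,v_k\}$ for $\{j,k\}\in E$;
\item all pairs inside $Z\cup\{t\}$;
\item $\{w_e,u_l\}$ and $\{z_e,v_l\}$, where $e$ is a non-edge and $l\in e$;
\item $\{z_e,u_l\}$ and $\{w_e,v_l\}$, where $e$ is a non-edge, $l\notin e$, and $l$ is not adjacent to both vertices of $e$.
\end{enumerate}
For (3), note that the two diagonals of a square are disjoint. No pair is listed twice. Indeed, a pair in both (3) and (4) would need $z_e=w_{e'}$ and $l\in e'$. Then $e,e'$ would be the diagonals of a square, and $l$ would be adjacent to both vertices of $e$.

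For the monomials (iii), use $2z_{jk}u_kz_{jl}u_l\le z_{jk}^2u_l^2+z_{jl}^2u_k^2$ and its analogue for $w,v$. Each term on the right belongs to a pair of type (4). It arises at most twice, once for each choice of $j$ in the non-edge. So the pairs (4) pay for all monomials (iii). Collecting the remaining terms of \eqref{eq:F}, we get
\begin{equation}\label{eq:split}
F\ \ge\ \sum_jL_j^2+W+\sum_{e\in E}N_e+\sum_b\Lambda_b-2\sum_{b=\{e,e'\}}(P_eR_{e'}+R_eP_{e'}),
\end{equation}
where
\begin{align*}
W&=2\sum_{\{z,z'\}\subseteq Z}z^2z'^2,\\
N_e&=2(P_e^2+R_e^2+A_e^2+B_e^2)-2A_eB_e,\\
\Lambda_b&=2t^2(z_b^2+w_b^2)-2t(z_b+w_b)\sum_{e\in b}\Sigma_e+\sum_{e\in b}U_e ,
\end{align*}
and, for a non-edge $e=\{j,k\}$,
\begin{align*}
U_e={}&\big(P_e+z_e(u_j+u_k)\big)^2+\big(R_e+w_e(v_j+v_k)\big)^2+2A_e^2+2B_e^2-2A_eB_e\\
&+2z_e^2(v_j^2+v_k^2)+2w_e^2(u_j^2+u_k^2).
\end{align*}

\noindent\textbf{Bounding the blocks:}
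We use the following claim, which is proved at the end of this section.

\begin{claim}\label{cl:edge}
Let $e=\{j,k\}$ be a non-edge, and put $\phi=t(z_e+w_e)$ and $\psi=t(z_e-w_e)$. For every $\theta\in[0,1]$,
\[
U_e-\Sigma_e^2+(\Sigma_e-\theta\phi)^2+\theta\psi^2\ \ge\ 2\theta z_ew_e(L_j+L_k).
\]
\end{claim}

Fix a block $b$. The quantities $\phi$, $\psi^2$ and $z_ew_e$ are the same for all $e\in b$, and $\phi^2+\psi^2=2t^2(z_b^2+w_b^2)$. Let $\sigma=\sum_{e\in b}|\Sigma_e|$. Choose signs $\varepsilon_e=\pm1$ and weights $\theta_e\ge0$ with $\sum_{e\in b}\theta_e=1$ such that $\Sigma_e=\varepsilon_e\theta_e\sigma$. Since $\theta_e^2\le\theta_e$,
\[
\sum_{e\in b}(\Sigma_e-\theta_e\phi)^2\ \le\ \sum_{e\in b}\theta_e(\varepsilon_e\sigma-\phi)^2\ =\ \sigma^2-2\phi\sum_{e\in b}\Sigma_e+\phi^2 .
\]
Summing Claim~\ref{cl:edge} over $e\in b$ therefore gives
\begin{equation}\label{eq:block}
\Lambda_b\ \ge\ 2\sum_{e=\{j,k\}\in b}\theta_ez_ew_e(L_j+L_k)-\Big(\sigma^2-\sum_{e\in b}\Sigma_e^2\Big).
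\end{equation}
The last bracket is $0$ if $b=\{e\}$, and it is $2|\Sigma_e\Sigma_{e'}|$ if $b=\{e,e'\}$.

Let $\rho_j=\sum_{e\ni j}\theta_ez_ew_e$, summed over non-edges. Over all blocks, the first terms on the right of \eqref{eq:block} add up to $2\sum_jL_j\rho_j$. Put $\omega=\sum_b|z_bw_b|$. The weights in each block sum to $1$, so $|\rho_j|\le\omega$ and $\sum_j|\rho_j|\le2\omega$. Hence $\sum_j\rho_j^2\le2\omega^2$. On the other hand,
\[
W=2\sum_bz_b^2w_b^2+2\sum_{\{b,b'\}}(z_b^2+w_b^2)(z_{b'}^2+w_{b'}^2)\ \ge\ 2\omega^2 .
\]
It follows that $\sum_j(L_j^2+2L_j\rho_j)+W\ge W-\sum_j\rho_j^2\ge0$. Together with \eqref{eq:split} and \eqref{eq:block}, this yields
\begin{equation}\label{eq:last}
F\ \ge\ \sum_{e\in E}N_e-2\sum_{b=\{e,e'\}}\big(P_eR_{e'}+R_eP_{e'}+|\Sigma_e\Sigma_{e'}|\big).
\end{equation}

\noindent\textbf{Comparing with $\Psi_K$:}
For any pair $e=\{j,k\}$, we have $P_e^2+R_e^2+A_e^2+B_e^2=4\mu_j^2\mu_k^2$ and $|A_eB_e|\le\mu_j^2\mu_k^2$. Thus
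\[
N_e\ge6\mu_j^2\mu_k^2\qquad\text{and}\qquad P_e^2+R_e^2+\Sigma_e^2\le6\mu_j^2\mu_k^2 .
\]
By Cauchy--Schwarz, the bracket in \eqref{eq:last} for the diagonals of a square $C$ is at most $6\prod_{j\in C}\mu_j$. Hence $F\ge6\Psi_K(\mu)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:edge}]
Drop the subscript $e$. Put $I=P+z(u_j+u_k)$, $I'=R+w(v_j+v_k)$, $\Delta=A-B$, and
\[
r=z(v_j+v_k),\quad s=w(u_j+u_k),\quad r'=z(v_j-v_k),\quad s'=w(u_j-u_k).
\]
We have $PR=AB$, $(u_j+u_k)R=v_jA+v_kB$ and $(v_j+v_k)P=u_kA+u_jB$. These give
\[
2II'=2AB+\Sigma(r+s)+\Delta(r'-s')+2rs .
\]
Also, $U=I^2+I'^2-2AB+\Sigma^2+\Delta^2+r^2+r'^2+s^2+s'^2$. Using $I^2+I'^2\ge2II'$, we obtain
\begin{align}
U-\Sigma^2&\ge\Sigma(r+s)+(r+s)^2+\big[\Delta^2+\Delta(r'-s')+r'^2+s'^2\big]\notag\\
&\ge\Sigma(r+s)+(r+s)^2+|r's'|,\label{eq:U}
\end{align}
because the square bracket is at least $r'^2+s'^2-\frac14(r'-s')^2\ge\frac12(r'^2+s'^2)$.

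Next, $rs+r's'=2zw(u_jv_j+u_kv_k)$, and therefore
\[
\phi(r+s)-\psi(r-s)=2tzw(u_j+v_j+u_k+v_k)=2zw(L_j+L_k)-rs-r's' .
\]
With $\eta=\Sigma-\theta\phi$, this shows that
\[
\Sigma(r+s)=\eta(r+s)+\theta\big[\psi(r-s)-rs-r's'\big]+2\theta zw(L_j+L_k).
\]
Substitute this into \eqref{eq:U}, and use $|r's'|\ge\theta r's'$. The left side of the claimed inequality minus its right side is then at least
\[
\big[\eta^2+\eta(r+s)\big]+\theta\big[\psi^2+\psi(r-s)-rs\big]+(r+s)^2 .
\]
Each square bracket is at least $-\frac14(r+s)^2$, so the whole expression is nonnegative.
\end{proof}

This completes the proof of Theorem~\ref{thm:equiv}.

\section{\texorpdfstring{$\utr$}{Forall R}-completeness of Stability, and Excluded Minors}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:tensor}]
\textbf{Membership in $\utr$:}
A cubic $p$ fails to be stable exactly when $p(x+\mathrm{i}y)=0$ for some real $x$ and some positive vector $y$. It fails to be hyperbolic with respect to $e$ exactly when $p(e)\le0$, or $p(x+\mathrm{i}se)=0$ for some real $x$ and real $s\ne0$. Separating real and imaginary parts gives existential sentences of polynomial size. The condition in Corollary~\ref{cor:tensor} is a universal sentence as it stands.

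\medskip\noindent\textbf{Hardness:}
By Theorem~\ref{thm:biq}, deciding nonnegativity of $\Psi_K$ is $\utr$-hard. Adding an isolated vertex to $K$ does not affect the answer. The triple system $H(K)$ and its list of bases can be computed in polynomial time. The matroid is sparse paving of rank three, and $h$ is a multiaffine cubic with coefficients in $\{0,1\}$. Theorem~\ref{thm:main} now follows from the equivalence of (a), (c) and (d) in Theorem~\ref{thm:equiv}.

For the corollary, let $T_{iii}=2$, let $T_{ijk}=-1$ if $\{i,j,k\}$ is a line, and let all other entries be $0$. Then $T(x,x,x)=2q(x)$, and we use the equivalence of (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minors}]
Fix $m\ge1$. Let $K$ be the cube with the gadget $D_m$ attached to the edge $x_1y_2$, together with an isolated vertex. By Lemma~\ref{lem:attach}, minimizing $\Psi_K$ over the new variables of the gadget gives $\Gamma-c_mx_1^2y_2^2$, which is negative at $\one$. By Theorem~\ref{thm:equiv}, the matroid $M$ of $H(K)$ does not have the HPP.

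Choose a minimal set $S$ of points such that the restriction $M|S$ does not have the HPP. All matroids of rank at most two have the HPP \cite[Corollary 5.5]{COSW}. So $M|S$ has rank three. It has no loops, so each of its single-element contractions has rank two and has the HPP. Its single-element deletions have the HPP by minimality. Thus $M|S$ is an excluded minor, and it remains to show that $|S|\ge m$.

For $1\le i\le m$, let $C_i$ be the square added in passing from $D_{i-1}$ to $D_i$, and let $b_i$ be its block. Suppose that $S$ contains neither $z_{b_i}$ nor $w_{b_i}$. Let $K'$ be obtained from $K$ by removing $C_i$ from the list of squares, without changing the graph. Then $H(K)$ and $H(K')$ have the same lines inside $S$, so $M|S$ is a restriction of the matroid of $H(K')$.

Without $C_i$, the form of the $i$-th gadget at $x=y=1$ has infimum $1+(1-c_{i-1})x'^2+y'^2+x'^2y'^2$ over the new variables of $D_{i-1}$. Its drain is therefore $0$. By \eqref{eq:rec}, all later gadgets then have drain $0$ as well. Hence $\Psi_{K'}\ge\Gamma\ge0$ on the nonnegative orthant, and the matroid of $H(K')$ has the HPP by Theorem~\ref{thm:equiv}. The HPP is closed under minors, so $M|S$ has it too, a contradiction.

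Thus $S$ meets each of the $m$ disjoint pairs $\{z_{b_i},w_{b_i}\}$. Since $m$ was arbitrary, there are excluded minors of rank three with arbitrarily many elements.
\end{proof}

\end{document}
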